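\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{eucal}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{recollection}[thm]{Recollection}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathcal{C}\mathsf{at}_{\infty}}
\newcommand{\SMCat}{\mathcal{SMC}\mathsf{at}_{\infty}}
\newcommand{\MonCat}{\mathcal{M}\mathsf{on}\mathcal{C}\mathsf{at}_{\infty}}
\newcommand{\Rel}{\mathsf{RelCat}}
\newcommand{\SMRel}{\mathsf{SMRelCat}}
\newcommand{\MonRel}{\mathsf{MonRelCat}}
\newcommand{\PermRel}{\mathsf{PermRelCat}}
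\newcommand{\sPSh}{\mathsf{sPSh}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Lt}{L^{\otimes}}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Monoidal Relative Categories: A Short Proof]
{A Short Proof that Monoidal Relative Categories Model Monoidal
$\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Arakawa's theorem that localization identifies
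the homotopy theory of monoidal relative categories with that of monoidal
$\infty$-categories, with or without symmetry. The inverse equivalence
is a single Grothendieck construction of free categories, indexed by
a category with finite coproducts. The proof uses neither inverse
$K$-theory nor a delocalization theorem.
\end{abstract}

\subjclass[2020]{18M05, 18N55, 18N60, 19D23, 55U35}
\maketitle
\tableofcontents

\section*{Introduction}

A common way to specify an $\infty$-category is to give an ordinary
category and say which of its morphisms should become invertible.
The input of this procedure is called a \textbf{relative category},
and the output is its \textbf{localization}. Barwick and Kan
\cite{BK12a,BK12b} showed that nothing is lost by working in this way:
once we invert the \textbf{DK-equivalences}, which are the functors
inducing equivalences of localizations, the category of relative
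categories becomes the $\infty$-category of $\infty$-categories.

If a relative category has a tensor product that preserves weak
equivalences, then the tensor product descends to the localization.
One may thus ask for a multiplicative form of the Barwick--Kan theorem.
This was found by Arakawa \cite[Theorems 0.1 and 2.2]{Ara25}, and the
purpose of this paper is to give a short proof of his result:

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Localization induces equivalences of $\infty$-categories
\[
\MonRel[\DK^{-1}]\xrightarrow{\simeq}\MonCat,\qquad
\SMRel[\DK^{-1}]\xrightarrow{\simeq}\SMCat.
\]
Here $\MonRel$ and $\SMRel$ are the ordinary categories of monoidal and
of symmetric monoidal relative categories, and the targets are the
$\infty$-categories of monoidal and of symmetric monoidal
$\infty$-categories.
\end{thm}

\begin{rem}
The only earlier proof that we know is the one in \cite{Ara25}, which
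adapts Mandell's inverse $K$-theory \cite{Man10}. It compares permutative
relative categories with Segal functors $\mathsf{Fin}_{\ast}\to\Rel$,
by means of algebras over factorization operads in one direction and
a twisted arrow construction in the other. One of the two comparison
maps is only oplax natural and has to be rectified. The passage to
$\infty$-categories then uses fiberwise localization of fibrations
and Joyal's delocalization theorem \cite{Ste17}. None of these steps
occurs below. We also do not use the Barwick--Kan theorem, its operadic
analog \cite{ACP25}, or a rectification theorem for algebras over
operads. The general facts that we do use are stated in
Appendix \ref{sec:app}.
\end{rem}

\begin{rem}
The plan of resolving an algebra and then taking a homotopy colimit
inside ordinary categories is due to Thomason \cite{Tho82,Tho95}.
Fiedorowicz, Stelzer, and Vogt \cite{FSV13} carried it out for a class
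of operads in categories. These works concern spaces rather than
$\infty$-categories. Presentations by simplicial presheaves follow
Dugger \cite{Dug01}, and the tensor product that we put on a Grothendieck
construction is that of Shulman \cite[\S12]{Shu08} and
Moeller--Vasilakopoulou \cite{MV20}. Our contribution is to combine these
ideas so that the homotopy colimit needs no separate analysis.
\end{rem}

Here is the idea of the proof. The free symmetric monoidal
$\infty$-category on a poset is an ordinary category. It follows that
every symmetric monoidal $\infty$-category is a colimit of a strictly
commutative diagram of ordinary symmetric monoidal categories. We may
adjoin finite coproducts to the indexing category, and this has two
effects. First, the Grothendieck construction of the diagram becomes
symmetric monoidal, with
\[
(j,a)\otimes(k,b)=(j\amalg k,\ a\otimes b).
\]
Second, the indexing category becomes sifted. The colimit can therefore
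be computed on underlying $\infty$-categories, where it is a localization
of that same Grothendieck construction.

\subsection*{Outline of the Paper}

In Section \ref{sec:construction}, we compare symmetric monoidal relative
categories with simplicial presheaves on free permutative categories.
Theorem \ref{thm:intro} follows formally in Section \ref{sec:main}.
Appendix \ref{sec:app} contains the standard material on colimits,
localizations, and strictification.

\subsection*{Notation and Conventions}

\begin{convention}
Our references for $\infty$-categories are \cite{HTT,HA}. Ordinary
categories are regarded as $\infty$-categories, and $\calP(\calC)$ denotes
the $\infty$-category of space-valued presheaves on $\calC$. A functor
$f\colon\calC\to\calD$ is a \textbf{localization} if, for every $\calZ$,
it identifies $\Fun(\calD,\calZ)$ with the full subcategory of
$\Fun(\calC,\calZ)$ of functors that invert every morphism inverted
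by $f$. Large categories are localized in a larger universe.

Given any functor $f\colon\calC\to\calD$ and an object $d\in\calD$, we
write $\calC_{/d}=\calC\times_{\calD}\calD_{/d}$. The maps $f(c)\to d$
form the \textbf{tautological cocone} indexed by $\calC_{/d}$.
\end{convention}

\begin{defn}
As in \cite{Ara25}, the weak equivalences of a relative category form a
subcategory containing all isomorphisms. Small relative categories and
functors preserving weak equivalences (\textbf{relative functors}) form
a category $\Rel$. We regard $[n]$ as a relative category with only
identities as weak equivalences.

A \textbf{symmetric monoidal relative category} is a relative category
with a symmetric monoidal structure for which a tensor product of weak
equivalences is a weak equivalence. It is \textbf{permutative} if its
associators and unitors are identities. The morphisms of $\SMRel$ are
the strong symmetric monoidal relative functors. The subcategory
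$\PermRel$ consists of the permutative objects and the strict functors.
\end{defn}

\begin{notation}
We write $L\colon\Rel\to\Cat$ for localization at the weak equivalences,
$\Lt\colon\SMRel\to\SMCat$ for its symmetric monoidal refinement, and
$U\colon\SMCat\to\Cat$ for the forgetful functor. Thus $U\Lt A\simeq LA$,
and the DK-equivalences of $\SMRel$ are exactly the morphisms inverted
by $\Lt$ (Recollection \ref{rec:alg}).
\end{notation}

\begin{convention}\label{conv:mon}
We prove the two cases of Theorem \ref{thm:intro} at once, using the
language of the symmetric case. For the monoidal case, delete the word
``symmetric'', read ``strict monoidal'' for ``permutative'', omit the
symmetry isomorphisms, and replace each symmetric group $\Sigma_{n}$
by the trivial group. No other change is needed.
\end{convention}

\section{A Variation of Thomason's Construction}\label{sec:construction}

In this section, we define a category $\sPSh$ of simplicial presheaves
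and two functors
\[
\PermRel\xrightarrow{\ N\ }\sPSh\xrightarrow{\ D\ }\SMRel
\]
(Constructions \ref{con:N} and \ref{con:D}), and we prove the following:

\begin{thm}\label{thm:key}
The functors $N$ and $D$ have these properties:
\begin{enumerate}
\item The composite $\Lt D\colon\sPSh\to\SMCat$ is a localization.
\item There is a DK-equivalence $DN(A)\to A$ in $\SMRel$, natural in
$A\in\PermRel$.
\end{enumerate}
\end{thm}

\subsection{The Functor \texorpdfstring{$N$}{N}}

The forgetful functor $\PermRel\to\Rel$ has a left adjoint $\Free$.
The objects of $\Free(P)$ are the finite words in the objects of $P$,
and the tensor product is concatenation. Morphisms exist only between
words of equal length. A morphism $(p_{1},\dots,p_{n})\to(q_{1},\dots,q_{n})$
consists of a permutation $\sigma\in\Sigma_{n}$ and morphisms
$p_{i}\to q_{\sigma(i)}$. It is a weak equivalence if all of these
morphisms are.

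\begin{construction}\label{con:N}
Let $\sfT\subset\PermRel$ be the full subcategory of the objects
$\Free(P)$, where $P$ runs over the relative posets with underlying set
$\{0,\dots,k-1\}$, $k\geq0$. This is a small category, and it is closed
up to isomorphism under finite coproducts. Put
\[
\sPSh=\Fun(\sfT^{\op},\mathsf{sSet})=\Fun((\sfT\times\Del)^{\op},\mathsf{Set}).
\]
We identify $\sfT\times\Del$ with the full subcategory of representable
presheaves. The functor $N\colon\PermRel\to\sPSh$ is given by
\[
N(A)(F,[n])=\Hom_{\PermRel}(F,A).
\]
\end{construction}

The category $\sfT$ is large enough to recover both kinds of objects that
we wish to compare:

\begin{prop}\label{prop:dense}
The tautological cocones induce equivalences
\begin{enumerate}
\item $\colim_{F\in\sfT_{/A}}LF\xrightarrow{\simeq}LA$ in $\Cat$, for
every $A\in\PermRel$;
\item $\colim_{F\in\sfT_{/\calB}}\Lt F\xrightarrow{\simeq}\calB$ in
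$\SMCat$, for every $\calB\in\SMCat$.
\end{enumerate}
The slices are formed along $\sfT\subset\PermRel$ and
$\Lt\colon\sfT\to\SMCat$, respectively.
\end{prop}

We need one lemma for the proof.

\begin{lem}\label{lem:free}
For $P\in\Rel$ and $\calB\in\SMCat$, restriction to one-letter words is
an equivalence
\[
\Map(\Lt\Free(P),\calB)\xrightarrow{\simeq}\Map(LP,U\calB).
\]
In particular, $\Lt\colon\sfT\to\SMCat$ preserves finite coproducts.
\end{lem}

\begin{proof}
The words of length $n$ form the Grothendieck construction of the
$\Sigma_{n}$-action on $P^{n}$, which is the homotopy orbit category
$(P^{n})_{h\Sigma_{n}}$. So, disregarding weak equivalences, $\Free(P)$ is
the free symmetric monoidal $\infty$-category on $P$
(Recollection \ref{rec:alg}). A symmetric monoidal functor
$\Free(P)\to\calB$ inverts the weak equivalences if and only if its
restriction to $P$ does. This gives the equivalence. The last assertion
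follows because $L$ preserves disjoint unions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
By Lemma \ref{lem:free}, the $\infty$-category $\sfT_{/\calB}$ has finite
coproducts, so (2) may be checked after applying $U$
(Recollection \ref{rec:alg}). We can then treat (1) and (2) together.
Write $F^{\flat}$ for the underlying category of a relative category $F$,
and let $(\calJ,\calC)$ be $(\sfT_{/A},A^{\flat})$ or $(\sfT_{/\calB},U\calB)$.

We first show that the cocone $\{F^{\flat}\to\calC\}$ indexed by $\calJ$
is a colimit in $\Cat$. Let $p\colon\calJ'\to\calJ$ be the pullback of
$\Free\colon\Del\to\sfT$ along the right fibration $\calJ\to\sfT$.
If $j\in\calJ$ lies over $F$, then $\calJ_{/j}\simeq\sfT_{/F}$. Hence
$\calJ'_{/j}$ is the category of strict maps $\Free([n])\to F$, that is,
the category of simplices of $F^{\flat}$. By
Recollection \ref{rec:simplices}(1), the inclusions
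$[n]\to\Free([n])^{\flat}$ therefore exhibit the diagram $\{F^{\flat}\}$
as a left Kan extension along $p$ of the diagram $\calJ'\to\Del\to\Cat$.
So it suffices to show that the induced cocone $\{[n]\to\calC\}$ indexed
by $\calJ'$ is a colimit. In case (1), $\calJ'$ is the category of
simplices of $A^{\flat}$. In case (2), it is $\Del_{/U\calB}$, by
Lemma \ref{lem:free}. In both cases the cocone is the tautological one,
and Recollection \ref{rec:simplices} applies.

It follows that, for every $\infty$-category $\calZ$, the map
\[
\lim_{\calJ^{\op}}\Map(LF,\calZ)\longrightarrow
\lim_{\calJ^{\op}}\Map(F^{\flat},\calZ)\simeq\Map(\calC,\calZ)
\]
is the inclusion of the components of those functors that invert the
images in $\calC$ of the weak equivalences of all the $F$. In case (2),
these images are already equivalences. In case (1), they are exactly the
weak equivalences of $A$, because $\sfT$ contains the free object on a
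single weak equivalence $0\to1$. Thus $\colim LF$ is $U\calB$ or $LA$,
respectively.
\end{proof}

\begin{cor}\label{cor:gamma}
Let $\gamma\colon\sPSh\to\SMCat$ be the left Kan extension of the functor
$(F,[n])\mapsto\Lt F$ on $\sfT\times\Del$. Then $\gamma$ is a localization.
\end{cor}

\begin{proof}
Consider the functors
\[
\sPSh\subset\calP(\sfT\times\Del)\xrightarrow{\ |-|\ }\calP(\sfT)
\xrightarrow{\ \lambda\ }\SMCat,
\]
where $|-|$ is the colimit over $\Del^{\op}$ and $\lambda$ is the
colimit-preserving extension of $\Lt\colon\sfT\to\SMCat$. The composite
$\lambda\circ|-|$ preserves colimits, so it is left Kan extended from
$\sfT\times\Del$, where it is $(F,[n])\mapsto\Lt F$. Hence
$\gamma\simeq\lambda q$, where $q$ is the restriction of $|-|$ to $\sPSh$.

The functor $\lambda$ has the right adjoint $\calB\mapsto\Map(\Lt(-),\calB)$,
and the counit is the equivalence of Proposition \ref{prop:dense}(2). So
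$\lambda$ is a localization \cite[Proposition 5.2.7.12]{HTT}. By
Recollection \ref{rec:psh}, $q$ is a localization too, and every morphism of
$\calP(\sfT)$ is equivalent to one in its image. Thus a functor inverting
the morphisms that $\gamma$ inverts descends first along $q$ and then
along $\lambda$. Restriction along $\lambda q$ is fully faithful, so
$\gamma$ is a localization.
\end{proof}

\subsection{The Functor \texorpdfstring{$D$}{D}}

We want to lift $\gamma$ to $\SMRel$. Its values are colimits, and we
model them by Grothendieck constructions.

\begin{construction}\label{con:groth}
Let $J$ be a small category and $G\colon J\to\Rel$ a functor. Write
$u_{\ast}=G(u)$. The relative category $\int_{J}G$ has as objects the pairs
$(j,a)$ with $a\in G(j)$. A morphism $(j,a)\to(k,b)$ is a pair
$(u\colon j\to k,\ f\colon u_{\ast}a\to b)$, and it is a weak equivalence if
$f$ is one. A cocone $\{\phi_{j}\colon G(j)\to A\}$ in $\Rel$ induces a
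relative functor
\[
\textstyle\int_{J}G\to A,\qquad(j,a)\mapsto\phi_{j}(a),\quad
(u,f)\mapsto\phi_{k}(f).
\]

Now suppose that $J$ has chosen finite coproducts and that $G$ takes values
in $\PermRel$. Writing $\iota_{1},\iota_{2}$ for coproduct inclusions, we set
\begin{align*}
(j,a)\otimes(k,b) & =(j\amalg k,\ \iota_{1\ast}a\otimes\iota_{2\ast}b),\\
(u,f)\otimes(v,g) & =(u\amalg v,\ \iota_{1\ast}f\otimes\iota_{2\ast}g).
\end{align*}
The unit is $(\emptyset,\mathbf{1})$. The associators and unitors are those of
$(J,\amalg)$, paired with identities. The symmetry is that of
$(J,\amalg)$, paired with the symmetry of $G(k\amalg j)$. Since the functors
$u_{\ast}$ are strict, each coherence axiom is the same axiom in
$(J,\amalg)$ in the first coordinate, and in a single category $G(j)$ in
the second. So $\int_{J}G$ is a symmetric monoidal relative category. For a
cocone $\phi$ in $\PermRel$, we have
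$\phi_{j\amalg k}(\iota_{1\ast}a\otimes\iota_{2\ast}b)=\phi_{j}(a)\otimes\phi_{k}(b)$,
and the induced functor $\int_{J}G\to A$ is strict symmetric monoidal.
\end{construction}

\begin{construction}\label{con:D}
Let $\sfS\subset\sPSh$ be the full subcategory of finite coproducts of
representables. We replace it by an equivalent small full subcategory
containing $\sfT\times\Del$, and we choose finite coproducts in it. As
$\sfS$ is freely generated by $\sfT\times\Del$ under finite coproducts, the
projection $\sfT\times\Del\to\sfT$ extends to a functor
\[
\pi\colon\sfS\to\sfT
\]
that preserves finite coproducts. For $X\in\sPSh$, the category $\sfS_{/X}$
inherits chosen finite coproducts from $\sfS$, and we define
\[
D(X)=\int_{(S\to X)\in\sfS_{/X}}\pi S.
\]
A map $X\to Y$ induces a functor $\sfS_{/X}\to\sfS_{/Y}$ over $\sfS$ that
preserves the chosen coproducts strictly. This makes $D$ a functor
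$\sPSh\to\SMRel$.
\end{construction}

\subsection{Proof of Theorem \ref{thm:key}}

Part (1) of the theorem follows from Corollary \ref{cor:gamma} and
Proposition \ref{prop:LD}, and part (2) is Proposition \ref{prop:DN}. Both
propositions use the standard fact that $\int_{J}G$ localizes to the colimit
of $LG$ (Lemma \ref{lem:groth}).

\begin{prop}\label{prop:LD}
The functors $\Lt D$ and $\gamma$ are equivalent.
\end{prop}

\begin{proof}
We first show that $\Lt D$ is left Kan extended from $\sfS$. This means
that, for each $X\in\sPSh$, the cocone $\{\Lt D(S)\to\Lt D(X)\}$ indexed by
$\sfS_{/X}$ is a colimit. Since $\sfS_{/X}$ has finite coproducts, we may
check this after applying $U$. By Lemma \ref{lem:groth}, we must then show
that
\[
r\colon\int_{(S\to X)\in\sfS_{/X}}D(S)\longrightarrow D(X)
\]
is a DK-equivalence of relative categories. An object of the source is a
pair $(S'\to S\to X,\ a\in\pi S')$, and $r$ forgets $S$. The relative
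functor $s(S'\to X,\ a)=(S'=S'\to X,\ a)$ satisfies $rs=\id$. The maps
$S'\to S$, together with the identities of $S'$ and $a$, form a natural
weak equivalence $sr\Rightarrow\id$. Hence $r$ is a DK-equivalence.

Next, for $S\in\sfS$, the cocone $\{\pi S'\to\pi S\}$ indexed by $\sfS_{/S}$
induces a map $D(S)\to\pi S$ in $\SMRel$, natural in $S$. It is a
DK-equivalence by Lemma \ref{lem:groth}, because $\sfS_{/S}$ has a terminal
object. So the restriction of $\Lt D$ to $\sfS$ is equivalent to $\Lt\pi$.

Finally, $\Lt\pi$ is left Kan extended from $\sfT\times\Del$. Indeed, if
$S=\coprod_{i}S_{i}$ with each $S_{i}$ representable, then the inclusions
$S_{i}\to S$ form a cofinal discrete subcategory of $(\sfT\times\Del)_{/S}$,
and $\coprod_{i}\Lt\pi S_{i}\simeq\Lt\pi S$ by Lemma \ref{lem:free}. By
transitivity of Kan extensions \cite[Proposition 4.3.2.8]{HTT}, the functor
$\Lt D$ is a left Kan extension of $(F,[n])\mapsto\Lt F$. This is the
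definition of $\gamma$.
\end{proof}

\begin{prop}\label{prop:DN}
There is a DK-equivalence $DN(A)\to A$ in $\SMRel$, natural in $A\in\PermRel$.
\end{prop}

\begin{proof}
There is a bijection
\[
\Hom_{\sPSh}(S,NA)\cong\Hom_{\PermRel}(\pi S,A),
\]
natural in $S\in\sfS$ and in $A$. For representable $S$ this is the Yoneda
lemma, and both sides turn finite coproducts into products. We thus get a
cocone $\{\pi S\to A\}$ indexed by $\sfS_{/NA}$, and hence a natural map
$DN(A)\to A$.

For $F\in\sfT$, the presheaf $NF$ is represented by $(F,[0])$, so it lies in
$\sfS$ and $\pi NF\cong F$. By the bijection above, the functor
$N\colon\sfT_{/A}\to\sfS_{/NA}$ is right adjoint to the functor induced by
$\pi$. It is therefore cofinal. Our cocone restricts along it to the
tautological cocone indexed by $\sfT_{/A}$, which $L$ carries to a colimit
by Proposition \ref{prop:dense}(1). So $DN(A)\to A$ is a DK-equivalence by
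Lemma \ref{lem:groth}.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
The functor $\Lt$ induces an equivalence of $\infty$-categories
\[
\overline{L}\colon\SMRel[\DK^{-1}]\xrightarrow{\simeq}\SMCat.
\]
Likewise, monoidal localization induces an equivalence
$\MonRel[\DK^{-1}]\xrightarrow{\simeq}\MonCat$.
\end{thm}

\begin{proof}
We continue to follow Convention \ref{conv:mon}. Let
$\ell\colon\SMRel\to\SMRel[\DK^{-1}]$ be the localization functor, so that
$\overline{L}\ell\simeq\Lt$. If $\Lt D$ inverts a morphism, then $D$ carries it
to a DK-equivalence, and so $\ell D$ inverts it. By Theorem \ref{thm:key}(1),
there is thus a functor $R\colon\SMCat\to\SMRel[\DK^{-1}]$ with
\[
R\,\Lt D\simeq\ell D.
\]
Applying $\overline{L}$ gives $\overline{L}R\,\Lt D\simeq\Lt D$. As $\Lt D$ is
a localization, we conclude that $\overline{L}R\simeq\id$.

For the other composite, let $\st\colon\SMRel\to\PermRel$ be the
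strictification functor of Lemma \ref{lem:st}, and put $Q=D\circ N\circ\st$.
That lemma and Theorem \ref{thm:key}(2) provide natural DK-equivalences
$Q(A)\to\st(A)\leftarrow A$, so $\ell Q\simeq\ell$. Therefore
\[
R\overline{L}\ell\simeq R\overline{L}\ell Q\simeq(R\,\Lt D)\circ N\circ\st
\simeq\ell Q\simeq\ell.
\]
As $\ell$ is a localization, $R\overline{L}\simeq\id$.
\end{proof}

\appendix

\section{Colimits, Localizations, and Strictification}\label{sec:app}

We state here the results from the literature that were used above, and
we include the proofs of two standard lemmas. Besides these, we have used
only straightening and the formal properties of presheaves, Kan extensions,
and cofinal functors \cite[\S\S3.2, 4.1, 4.3, 5.1]{HTT}.

\begin{recollection}\label{rec:alg}
Straightening identifies $\SMCat$ and $\MonCat$ with the
$\infty$-categories of commutative and of associative algebras in $\Cat$
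\cite[\S\S2.4.2, 4.1]{HA}. The following hold in both cases, read
according to Convention \ref{conv:mon}.
\begin{enumerate}
\item The $\infty$-category $\SMCat$ has small colimits, and $U$ is
conservative and preserves sifted colimits
\cite[Lemma 3.2.2.6, Proposition 3.2.3.1, Corollary 3.2.3.3]{HA}. An
$\infty$-category with finite coproducts is sifted, because it is nonempty
and its diagonal is a right adjoint, hence cofinal. So a cocone in $\SMCat$
indexed by such an $\infty$-category is a colimit if and only if its image
under $U$ is.
\item A functor $\calC\to U\calB$ exhibits $\calB$ as the free symmetric
monoidal $\infty$-category on $\calC$ if and only if the tensor product
induces an equivalence
$\coprod_{n\geq0}(\calC^{n})_{h\Sigma_{n}}\to U\calB$
\cite[Proposition 3.1.3.13]{HA}.
\item For $A\in\SMRel$, the localization $A\to LA$ refines to a symmetric
monoidal functor $A\to\Lt A$, universal among the symmetric monoidal
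functors from $A$ that invert the weak equivalences
\cite[\S4.1.7, Proposition 4.1.7.4]{HA}.
\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:simplices}
The tautological cocone $\{[n]\to\calC\}$ is a colimit in $\Cat$ in each of
the following cases:
\begin{enumerate}
\item $\calC$ is a small ordinary category, and the cocone is indexed by the
ordinary category of simplices of its nerve.
\item $\calC$ is a small $\infty$-category, and the cocone is indexed by
$\Del_{/\calC}=\Del\times_{\Cat}(\Cat)_{/\calC}$.
\end{enumerate}
Equivalently, the colimit-preserving functor $\calP(\Del)\to\Cat$ extending
$[n]\mapsto[n]$ recovers $\calC$ from its nerve in case (1), and from the
complete Segal space $\Map([\bullet],\calC)$ in case (2). This is the
comparison between quasi-categories and complete Segal spaces
\cite[Theorems 4.11 and 4.12]{JT07}.
\end{recollection}

\begin{recollection}\label{rec:psh}
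For a small ordinary category $I$, the functor
$\Fun(I^{\op},\mathsf{sSet})\to\calP(I)$ taking objectwise homotopy types
(that is, colimits over $\Del^{\op}$) is a localization. See
\cite[Proposition 4.2.4.4]{HTT} or \cite[Theorem 7.9.8]{Cis19}. In
particular, it is essentially surjective. Applying this to $I\times[1]$
shows that every morphism of $\calP(I)$ is equivalent to the image of a map
of simplicial presheaves.
\end{recollection}

\begin{lem}\label{lem:groth}
Let $J$ be a small category, $G\colon J\to\Rel$ a functor, and
$\{G(j)\to A\}$ a cocone in $\Rel$. The induced functor $\int_{J}G\to A$ is a
DK-equivalence if and only if $\{LG(j)\to LA\}$ is a colimit cocone in $\Cat$.
\end{lem}

\begin{proof}
This is a relative form of \cite[Corollary 3.3.4.3]{HTT}. Let $\calZ$ be an
$\infty$-category. Straightening identifies cocones from the underlying
categories of the $G(j)$ to $\calZ$ with maps of cocartesian fibrations
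$\int_{J}G\to J\times\calZ$ over $J$. These are the functors
$\int_{J}G\to\calZ$ that invert the morphisms $(u,\id)$. Since
$(u,f)=(\id,f)\circ(u,\id)$, such a functor inverts all weak equivalences if
and only if the corresponding cocone inverts those of each $G(j)$. Hence
\[
\textstyle\Map\bigl(L(\int_{J}G),\calZ\bigr)\simeq\lim_{j\in J^{\op}}\Map(LG(j),\calZ).
\]
The given cocone unstraightens to the functor $\int_{J}G\to J\times A$ that
it induces, so this equivalence is compatible with the maps from
$\Map(LA,\calZ)$. The claim follows from the Yoneda lemma.
\end{proof}

\begin{lem}\label{lem:st}
There are a functor $\st\colon\SMRel\to\PermRel$ and a DK-equivalence
$\eta\colon A\to\st(A)$ in $\SMRel$, natural in $A\in\SMRel$.
\end{lem}

\begin{proof}
We use the classical strictification \cite[\S XI.3]{Mac98},
\cite[Proposition 4.2]{May74}. The objects of $\st(A)$ are the finite words
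$w$ in the objects of $A$. Let $\overline{w}$ be the tensor product of the
letters of $w$, bracketed from the left. The morphisms and weak equivalences
$w\to w'$ are those $\overline{w}\to\overline{w'}$ of $A$. Concatenation and
the coherence isomorphisms
$\overline{ww'}\cong\overline{w}\otimes\overline{w'}$ make $\st(A)$ a permutative
relative category. For a morphism $f$ of $\SMRel$, the strict functor
$\st(f)$ applies $f$ to each letter, and acts on morphisms through the
isomorphisms $\overline{fw}\cong f(\overline{w})$. This is functorial in $f$.

Put $\eta(a)=(a)$, with structure maps $(a,b)\to(a\otimes b)$ and
$()\to(\mathbf{1})$ given by identities of $A$. Then $\eta$ is an equivalence
of categories that preserves and reflects weak equivalences, and so it is a
DK-equivalence. The functors $\st(f)\circ\eta$ and $\eta\circ f$ agree on objects and
morphisms, and the structure maps of both are those of $f$. Thus $\eta$ is
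natural.
\end{proof}

\end{document}
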